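# Exact Turán numbers of 3-uniform ordered tight paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n$ and $s$, we determine the maximum number of edges in an ordered 3-uniform hypergraph on $n$ vertices with no naturally ordered tight path on $s$ vertices. The Turán density is $1-1/\lfloor (s-1)^2/4\rfloor$, as conjectured by Bright, Milans and Porter. We also give a construction for every uniformity $r$ and every $s$. Its number of missing edges is within a factor $r-1$ of the minimum, whereas the previous gap for long paths was exponential in $r$.

## 1. Introduction

Let $s\ge r\ge2$. A *$k$-window* of a finite set of integers is a set of $k$ of its elements that are consecutive in increasing order. An $r$-uniform hypergraph on $[n]=\{1,\dots,n\}$ contains the *ordered tight path* $P_s^{(r)}$ if, for some $s$-subset of $[n]$, all its $r$-windows are edges. Let $\overrightarrow{\mathrm{ex}}(n,P_s^{(r)})$ be the maximum number of edges in a hypergraph on $[n]$ that does not contain this path. It is convenient to count missing edges, so put

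$$
\tau_r(n,s)=\binom nr-\overrightarrow{\mathrm{ex}}(n,P_s^{(r)}),
\qquad
\delta_r(s)=\lim_{n\to\infty}\frac{\tau_r(n,s)}{\binom nr}.
$$

The limit exists by the usual averaging argument. We write $x_+=\max(x,0)$.

### Previous results

Bright, Milans and Porter [2] determined $\tau_r(n,s)$ for $s<2r$ and even $n$, obtaining $\delta_r(s)=2^{-(s-r)}$ in that range. For longer paths they proved

- $\delta_r(s)\ge (r/s)^r$ when $r\mid s$;
- $\delta_r(s)\le \big(\frac{r-1}{s-1}\big)^{r-1}$ when $(r-1)\mid(s-1)$;
- $\delta_3(s)\le 1/\lfloor (s-1)^2/4\rfloor$.

They conjectured that the last bound is sharp. For odd $s$, they proved it asymptotically optimal among constructions arising from *monotone labelings*, defined in Section 2. They also expected that, for $r=3$, some optimal labeling is always monotone.

Other lower bounds come from complete hypergraphs, since $K_s^{(r)}$ contains $P_s^{(r)}$. De Caen's theorem [3] gives $\delta_r(s)\ge 1/\binom{s-1}{r-1}$. For fixed $r$ and $s\to\infty$, this leaves a gap of a factor $(r-1)^{r-1}/(r-1)!$. In the first open case, the bounds in [2] are $1/8\le\delta_3(6)\le1/6$. The flag algebra bound for $K_6^{(3)}$ recorded in [1] raises the lower bound to $0.1416$. To our knowledge, $\delta_r(s)$ was not known for any $r\ge3$ and $s\ge2r$.

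### New results

Our main theorem proves the conjecture of [2] in an exact form.

**Theorem 1.** *Let $s\ge3$, $a=\lfloor (s-1)/2\rfloor$ and $b=\lceil (s-1)/2\rceil$. For every $n$,*

$$
\overrightarrow{\mathrm{ex}}(n,P_s^{(3)})=\binom n3-\sum_{j,k\ge1}(n-jb-ka)_+ .
$$

*In particular, $\delta_3(s)=1/\lfloor (s-1)^2/4\rfloor$.*

For odd $s$, the sum equals $\sum_i\binom{n_i}{3}$, where $n=n_1+\dots+n_a$ is a partition into parts as equal as possible. So it is exactly optimal to split $[n]$ into $a$ nearly equal intervals and omit the triples inside each interval. The resulting density, $1-4/(s-1)^2$, is the one in Turán's open conjecture for $K_s^{(3)}$.

For general $r$, let $a_1\ge\dots\ge a_{r-1}$ be integers, as equal as possible, with sum $s-1$. Put $\Pi=a_1\cdots a_{r-1}$ and

$$
T_r(n,s)=\sum_{g_1,\dots,g_{r-1}\ge1}\big(n-a_1g_1-\dots-a_{r-1}g_{r-1}\big)_+ .
$$

Comparison with an integral gives $T_r(n,s)=(1/\Pi+o(1))\binom nr$. Theorem 1 says that $\tau_3=T_3$.

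**Theorem 2.** *For all $s\ge r\ge2$ and all $n$, the following hold.*

1. *The minimum number of bad $r$-sets in a monotone labeling is exactly $T_r(n,s)$. In particular, $\tau_r(n,s)\le T_r(n,s)$.*
2. *We have $\tau_r(n,s)\ge T_r(n,s)/(r-1)$. Hence $\dfrac1{(r-1)\Pi}\le\delta_r(s)\le\dfrac1\Pi$.*
3. *If $s<2r$, then $\tau_r(n,s)=T_r(n,s)$.*

Theorem 1 and part 1 together confirm that an optimal monotone labeling exists when $r=3$. Part 3 extends the exact result of [2] to odd $n$, using their packing.

Section 2 gives the construction. Section 3 proves the matching lower bound for $r=3$. Section 4 proves the remaining parts of Theorem 2.

## 2. The construction

Throughout, $h=s-r$.

### Labelings

We use the reformulation from [2], where it is stated for $r=3$. A *labeling* is a map $\phi$ from the $(r-1)$-subsets of $[n]$ to $\{0,\dots,h\}$. For an $r$-set $e$, put
$$e^-=e\setminus\{\max e\},\qquad e^+=e\setminus\{\min e\}.$$
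Call $e$ *good* if $\phi(e^-)<\phi(e^+)$, and *bad* otherwise. The labeling is *monotone* if $\phi(e^-)\le\phi(e^+)$ for every $e$.

**Lemma 3.** *The minimum number of bad $r$-sets over all labelings is $\tau_r(n,s)$.*

*Proof.* A copy of $P_s^{(r)}$ has $h+1$ edges. They cannot all be good, since that would require $h+2$ distinct labels.

Conversely, given a hypergraph without $P_s^{(r)}$, let $\phi(X)$ be the largest number of edges in an ordered tight path whose last $r-1$ vertices form $X$, allowing zero edges. Then $\phi(X)\le h$, and every edge of the hypergraph is good. ∎

### Tracks

Let $e=\{x_1<\dots<x_r\}$ and $D=x_r-x_1$. The rule $x_{i+r-1}=x_i+D$ extends $e$ to a doubly infinite increasing sequence. The terms lying in $[n]$ form the *track* of $e$, and $D$ is the *step* of the track. All $r$-windows of a track generate that same track. Thus every $r$-set is a window of exactly one track.

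Call an $s$-set *periodic* if its sequence of consecutive differences has period $r-1$. If the first $r-1$ differences are $g_1,\dots,g_{r-1}$, then its largest and smallest elements differ by $\sum a_jg_j$. So $T_r(n,s)$ counts the periodic $s$-subsets of $[n]$. Each of these is an $s$-window of exactly one track, and hence

$$
T_r(n,s)=\sum_{\text{tracks }Q}(|Q|-s+1)_+ . \tag{1}
$$

### Proof of Theorem 2(1)

In a monotone labeling, the labels along a track never decrease. At most $h$ of the $|Q|-r+1$ $r$-windows of a track $Q$ are therefore good. By (1), at least $T_r(n,s)$ sets are bad.

To attain this bound we use a rule modelled on the Jefferson–D'Hondt method of apportionment. Fix an irrational number $\nu\in(n,n+1)$. The *left quotients* and *right quotients* of an $(r-1)$-set $X$ are, respectively, the multisets

$$
\{x/m: x\in X,\ m\ge1\},\qquad \{(\nu-x)/m: x\in X,\ m\ge1\},
$$

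where $m$ ranges over integers. No left quotient equals a right quotient. *Select* the $h$ largest of all these quotients, and let $\phi(X)$ be the number of selected left quotients.

For $z>0$, let $L_X(z)$ and $R_X(z)$ count the left and right quotients that exceed $z$. Consider the condition

$$
L_X(z)\ge j\quad\text{and}\quad R_X(z)\le h-j. \tag{2}
$$

Condition (2) implies $\phi(X)\ge j$. Indeed, if $\phi(X)<j$, then more than $h-j$ right quotients are selected, so one of them is at most $z$. All left quotients exceeding $z$ are then selected, a contradiction. Conversely, (2) holds when $j=\phi(X)$ and $z$ is the largest unselected right quotient.

Let $e=\{x_1<\dots<x_r\}$ have track $Q$ and step $D$. The differences

$$
L_{e^+}(z)-L_{e^-}(z),\qquad R_{e^-}(z)-R_{e^+}(z) \tag{3}
$$

count the multiples of $z$ in $[x_1,x_r)$ and in $[\nu-x_r,\nu-x_1)$, respectively. Both intervals have length $D$. So both differences are nonnegative, both are at least $1$ if $z\le D$, and both are at most $1$ if $z\ge D$. By nonnegativity, (2) for $e^-$ implies (2) for $e^+$. Hence $\phi$ is monotone.

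If $X$ is an $(r-1)$-window of $Q$, then $L_X(D)$ and $R_X(D)$ count the elements of $Q$ before and after $X$. Thus exactly $|Q|-r+1$ quotients of $X$ exceed $D$.

*Suppose $|Q|<s$.* Then every quotient exceeding $D$ is selected. So (2) holds for $e^-$ with $j=\phi(e^-)$ and some $z\le D$. By (3), it holds for $e^+$ with $j+1$ in place of $j$. Hence $e$ is good.

*Suppose $|Q|\ge s$.* Then every selected quotient exceeds $D$. In particular, the first $(r-1)$-window of $Q$ has label $0$ and the last has label $h$. Let $j=\phi(e^+)$, and let $z$ be the maximum of $D$ and the largest unselected right quotient of $e^+$. Then (2) holds for $e^+$. By (3), it holds for $e^-$ with $j-1$ in place of $j$, so $\phi(e^+)\le\phi(e^-)+1$.

The labels along $Q$ therefore rise from $0$ to $h$ in steps of $0$ or $1$. Exactly $h$ of its $r$-windows are good, and $|Q|-s+1$ are bad.

By (1), the total number of bad sets is $T_r(n,s)$. ∎

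## 3. The lower bound for $r=3$

Fix any labeling $\phi$ of the pairs of $[n]$ by $\{0,\dots,s-3\}$. Let $c(v)$ be the number of bad triples with middle vertex $v$. By Lemma 3 and Theorem 2(1), Theorem 1 will follow from

$$
\sum_v c(v)\ \ge\ \sum_{j,k\ge1}(n-jb-ka)_+ . \tag{4}
$$

We encode $\phi$ by $s-1$ tournaments and bound $c(v)$ in terms of the numbers of losses of $v$ in them. The $b$ even-indexed tournaments are used to delete vertices, $b$ per round. After round $j$, a count in the $a$ odd-indexed tournaments supplies the terms of (4) with that value of $j$.

### 3.1. Two facts about tournaments

In a tournament on a set $U$, write $d^U(v)$ for the number of vertices to which $v$ loses. The first fact is a form of the easy direction of Landau's theorem [4].

**Lemma 4.** *For every integer $t\ge0$, we have $\sum_{v\in U}(t-d^U(v))_+\le\binom{t+1}2$.*

*Proof.* Suppose $m$ vertices have fewer than $t$ losses. Together they have at least $\binom m2$ losses. So the sum is at most
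$$mt-\binom m2=\sum_{i=0}^{m-1}(t-i)\le\binom{t+1}2. \qquad ∎$$

A function on $\mathbb Z_{\ge0}$ is *concave* if its successive differences are nonincreasing.

**Lemma 5.** *Let $U$ be nonempty. For each $v\in U$, let $f_v$ be a nonnegative concave function on $\mathbb Z_{\ge0}$. Then some $w\in U$ satisfies*

$$
\sum_{v\in U}f_v\big(d^U(v)\big)\ \ge\ \sum_{v\in U-w}f_v\big(d^{U-w}(v)+1\big).
$$

*Proof.* Choose $w$ to maximize $f_w(d^U(w)+1)-f_w(d^U(w))$, and call the maximum $\Delta$.

If $v$ loses to $w$, its term is the same on both sides. If $v$ beats $w$, its term on the right exceeds its term on the left by at most $\Delta$. There are $d^U(w)$ vertices of the second kind. The term of $w$ appears only on the left, and it is at least $d^U(w)\Delta$ by concavity and nonnegativity. ∎

### 3.2. The tournaments of a labeling

For $0\le i\le s-2$, define a tournament $\mathcal T_i$ on $[n]$ as follows. For $u<v$, the vertex $v$ loses to $u$ if $\phi(uv)\ge i$, and $u$ loses to $v$ otherwise. There are $a$ odd indices and $b$ even indices.

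For $v\in U\subseteq[n]$, put

$$
\ell_i^U(v)=|\{u\in U:u<v,\ \phi(uv)\ge i\}|,\qquad
\rho_i^U(v)=|\{w\in U:w>v,\ \phi(vw)<i\}|.
$$

The number of losses of $v$ in $\mathcal T_i$ restricted to $U$ is $d_i^U(v)=\ell_i^U(v)+\rho_i^U(v)$. As $i$ increases, $\ell_i^U(v)$ is nonincreasing and $\rho_i^U(v)$ is nondecreasing. Also $\rho_0^U(v)=\ell_{s-2}^U(v)=0$.

For integers $t\ge0$, define

$$
A_v^U(t)=t-\sum_{i\text{ odd}}\big(t-d_i^U(v)\big)_+,\qquad
B_v^U(t)=\sum_{i\text{ even}}\big(t-d_i^U(v)\big)_+,
$$

and let $\mu_v^U=\min_{i\text{ odd}}d_i^U(v)$. We omit the superscript when $U=[n]$.

The function $B_v^U$ is nondecreasing. The function $A_v^U$ equals $t$ for $t\le\mu_v^U$ and is nonincreasing for $t\ge\mu_v^U$. Deleting vertices cannot increase the number of losses. Consequently,

$$
A_v^U(t)\le\mu_v^U\qquad\text{and}\qquad A_v^U(t)\le A_v(t). \tag{5}
$$

**Lemma 6.** *For all $v\in U\subseteq[n]$:*

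*(i) $c(v)\ge\sum_{t\ge0}\big(A_v(t)-B_v(t)\big)_+$.*

*(ii) If $0\le t\le\mu_v^U$, then $B_v^U(t)\le t$.*

*Proof.* Define
$$I_i^U(t)=\{j\in[t]:\ \ell_i^U(v)<j\le t-\rho_i^U(v)\}.$$
This set has $(t-d_i^U(v))_+$ elements.

(i) List the vertices before $v$ as $u_1,u_2,\dots$ so that $\phi(u_jv)$ is nonincreasing in $j$. List those after $v$ as $w_1,w_2,\dots$ so that $\phi(vw_k)$ is nondecreasing in $k$.

Suppose $j\in[t]$ lies in none of the sets $I_i(t)$, and put $k=t+1-j$. For every $i$, we then have $j\le\ell_i(v)$ or $k\le\rho_i(v)$. Since $\rho_0(v)=0$, we have $j\le\ell_0(v)$. Let $i$ be the largest index with $j\le\ell_i(v)$. Then $i<s-2$ and $k\le\rho_{i+1}(v)$. So $u_j$ and $w_k$ exist, and
$$\phi(u_jv)\ge i\ge\phi(vw_k).$$
Thus $\{u_j,v,w_k\}$ is bad.

For each $t$, there are at least $(A_v(t)-B_v(t))_+$ such values of $j$. Distinct pairs $(t,j)$ give distinct triples, which proves (i).

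(ii) If $i<i'$ are even, the monotonicity of $\ell$ and $\rho$ gives
$$I_i^U(t)\cap I_{i'}^U(t)\subseteq I_{i+1}^U(t).$$
The last set is empty when $t\le\mu_v^U$. So the sets with even index are disjoint subsets of $[t]$, and their sizes sum to at most $t$. ∎

### 3.3. Splitting the cost of a vertex

Let $\lambda\ge0$ be an integer, and let $\mathbf x=(x_i)$ be a vector of nonnegative integers indexed by the even indices. Define

$$
F_\lambda(\mathbf x)=\sum_{t\ge0}\Big(\min(t,\lambda)-\sum_{i\text{ even}}(t-x_i)_+\Big)_+ .
$$

Only finitely many terms are nonzero. Write $\mathbf d^U(v)=(d_i^U(v))_{i\text{ even}}$, and let $\mathbf 1$ be the all-ones vector. For each vertex $v$, set

$$
\lambda_v=\max_{t\ge0}\ \min\big(A_v(t),B_v(t)\big).
$$

This is an integer between $0$ and $\mu_v$. It is computed in the full vertex set and stays fixed when vertices are deleted.

**Lemma 7.** *For every $v$,*
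$$c(v)\ \ge\ F_{\lambda_v}(\mathbf d(v))+\sum_{t\ge0}\big(A_v(t)-\lambda_v\big)_+ .$$

*Proof.* Drop the subscript $v$. By Lemma 6(i), it suffices to show, for each $t$, that

$$
(A(t)-B(t))_+\ \ge\ \big(\min(t,\lambda)-B(t)\big)_++(A(t)-\lambda)_+ .
$$

Since $A(t)\le t$, there are three cases.

- If $A(t)>\lambda$, then $t>\lambda$, and $B(t)\le\lambda$ by the definition of $\lambda$. Both sides equal $A(t)-B(t)$.
- If $A(t)=\min(t,\lambda)$, the two sides are equal.
- If $A(t)<\min(t,\lambda)$, then $t>\mu$, so $A(t')<\lambda$ for all $t'\ge t$. The maximum defining $\lambda$ is therefore attained at some $t^*<t$. Hence $B(t)\ge B(t^*)\ge\lambda$, and the right side is zero. ∎

**Lemma 8.** *The function $F_\lambda$ is nonnegative, and it is nondecreasing and concave in each coordinate. Moreover, for $v\in U\subseteq[n]$,*

$$
F_\lambda(\mathbf d^U(v)+\mathbf 1)-F_\lambda(\mathbf d^U(v))\ \ge\ \min(\lambda,\mu_v^U). \tag{6}
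$$

*Proof.* Nonnegativity and monotonicity are immediate. For concavity, fix all coordinates except $x_i$, and put

$$
g(t)=\min(t,\lambda)-\sum_{i'\text{ even},\ i'\ne i}(t-x_{i'})_+ .
$$

Let $t_0$ be the minimum of $\lambda$ and the fixed coordinates. Then $g(t)=t$ for $t\le t_0$, and $g$ is nonincreasing for $t\ge t_0$. Raising $x_i$ from $x$ to $x+1$ increases $F_\lambda$ by

$$
|\{y\ge1:\ g(x+y)\ge y\}|. \tag{7}
$$

Suppose $g(x+1+y)\ge y$. If $x+y\le t_0$, then $g(x+y)=x+y\ge y$. Otherwise $g(x+y)\ge g(x+1+y)\ge y$. So (7) is nonincreasing in $x$, which proves concavity.

For (6), shift the summation index to obtain

$$
F_\lambda(\mathbf d^U(v)+\mathbf 1)=\sum_{t\ge0}\big(\min(t+1,\lambda)-B_v^U(t)\big)_+ .
$$

The left side of (6) is therefore the number of $t$ with $0\le t<\lambda$ and $B_v^U(t)\le t$. By Lemma 6(ii), this number is at least $\min(\lambda,\mu_v^U)$. ∎

### 3.4. Deleting vertices

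For $U\subseteq[n]$, let $\Phi(U)=\sum_{v\in U}F_{\lambda_v}(\mathbf d^U(v))$.

**Lemma 9.** *If $|U|\ge b$, there is a set $U'\subset U$ with $|U'|=|U|-b$ and*

$$
\Phi(U)\ \ge\ \Phi(U')+\sum_{v\in U'}\min(\lambda_v,\mu_v^{U'}).
$$

*Proof.* For $W\subseteq U$ and a set $J$ of even indices with indicator vector $\mathbf 1_J$, put
$$\Phi(W,J)=\sum_{v\in W}F_{\lambda_v}(\mathbf d^W(v)+\mathbf 1_J).$$

Suppose $W$ is nonempty and $i\notin J$ is even. Let $f_v(y)$ be the value of $F_{\lambda_v}$ at the vector obtained from $\mathbf d^W(v)+\mathbf 1_J$ by replacing coordinate $i$ with $y$. By Lemma 8, these functions are nonnegative and concave. Applying Lemma 5 to $\mathcal T_i$ on $W$ gives a vertex $w$ with

$$
\Phi(W,J)\ \ge\ \sum_{v\in W-w}f_v\big(d_i^{W-w}(v)+1\big)\ \ge\ \Phi(W-w,J\cup\{i\}).
$$

The second inequality holds because deleting $w$ cannot increase the other coordinates.

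Start from $(U,\varnothing)$ and apply this step once for each of the $b$ even indices. We obtain a set $U'$ of size $|U|-b$ with
$$\Phi(U)\ge\sum_{v\in U'}F_{\lambda_v}(\mathbf d^{U'}(v)+\mathbf 1).$$
Now apply (6). ∎

### 3.5. Proof of Theorem 1

Let $N=\lfloor n/b\rfloor$. Iterating Lemma 9 gives sets $[n]=U_0\supset U_1\supset\dots\supset U_N$ with $|U_j|=n-jb$. Since $\Phi(U_N)\ge0$,

$$
\Phi([n])\ \ge\ \sum_{j=1}^N\sum_{v\in U_j}\min(\lambda_v,\mu_v^{U_j}). \tag{8}
$$

Put $t_j=\lfloor (n-jb)/a\rfloor$. These nonnegative integers are distinct because $b\ge a$. Sum Lemma 7 over $v$, use (8), and retain only the terms with $t=t_j$ and $v\in U_j$. This gives

$$
\sum_v c(v)\ \ge\ \sum_{j=1}^N\sum_{v\in U_j}\Big[\min(\lambda_v,\mu_v^{U_j})+\big(A_v(t_j)-\lambda_v\big)_+\Big].
$$

If $\mu_v^{U_j}\le\lambda_v$, the bracket is at least $\mu_v^{U_j}$. Otherwise it is at least $A_v(t_j)$. In both cases, (5) shows that it is at least $A_v^{U_j}(t_j)$.

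Finally, apply Lemma 4 to each of the $a$ odd-indexed tournaments on $U_j$:

$$
\sum_{v\in U_j}A_v^{U_j}(t_j)\ \ge\ (n-jb)t_j-a\binom{t_j+1}2=\sum_{k\ge1}(n-jb-ka)_+ .
$$

Summing over $j$ proves (4). The density statement follows from $ab=\lfloor (s-1)^2/4\rfloor$. ∎

## 4. Lower bounds in every uniformity

### Proof of Theorem 2(2)

We reduce to the graph case by considering translates of a fixed $(r-1)$-set. Let $H$ be an $r$-uniform hypergraph on $[n]$ without $P_s^{(r)}$. Put $p=r-1$ and write $s=qp+u$ with $1\le u\le p$.

A *shape* is a set $C=\{0=c_1<\dots<c_p\}$ of integers with $c_p<n$. Every periodic $s$-set consists of the first $s$ elements of
$$(x+C)\cup(x+d+C)\cup(x+2d+C)\cup\cdots$$
for a unique shape $C$ and unique integers $x\ge1$ and $d>c_p$. Its largest element is $x+qd+c_u$. Therefore

$$
T_r(n,s)=\sum_C\ \sum_{d>c_p}(n-c_u-qd)_+ . \tag{9}
$$

Fix $C$ and let $M=n-c_u$. Call a pair $x<y$ in $[M]$ *separated* if $y-x>c_p$. For such a pair, the set
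$$S(x,y)=\big((x+C)\cup(y+C)\big)\cap[n]$$
contains all of $x+C$ and at least the first $u$ elements of $y+C$. Call the separated pair *open* if every $r$-window of $S(x,y)$ is an edge of $H$, and *blocked* otherwise.

There is no chain $x_0<\dots<x_q$ in which all consecutive pairs are open. For such a chain, the set $\bigcup_i(x_i+C)\cap[n]$ would have at least $qp+u=s$ elements. Each of its $r$-windows would lie in two consecutive translates and so would be an edge of $H$.

Partition $[M]$ according to the length of a longest open chain ending at each element. This gives $q$ classes, possibly empty, none of which contains an open pair. Let their sizes be $M_1,\dots,M_q$. Two elements whose ranks in a class differ by more than $c_p$ are separated, and hence blocked. The number of blocked pairs is therefore at least

$$
\sum_{d>c_p}\sum_{i=1}^q(M_i-d)_+\ \ge\ \sum_{d>c_p}(M-qd)_+ .
$$

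By (9), there are at least $T_r(n,s)$ triples $(C,x,y)$ in which $(x,y)$ is blocked for $C$.

Each such triple yields a non-edge of the form

$$
e=\{x+c_j,\dots,x+c_p,\ y+c_1,\dots,y+c_j\},\qquad 1\le j\le p.
$$

The pair $(e,j)$ determines the triple. Indeed, $y$ is the $j$th largest element of $e$, we have $y-x=\max e-\min e$, and $C$ can then be read off. So each non-edge arises from at most $p$ triples, and $H$ has at least $T_r(n,s)/(r-1)$ non-edges. ∎

### Proof of Theorem 2(3)

Here $h=s-r\le r-1$. We use the packing of [2], described so that it applies to every $n$.

For an $(r-h)$-set $Z\subseteq[n]$, let $u=\min(\min Z-1,\ n-\max Z)$. For each $h$-set $Y\subseteq[u]$, take the ordered tight path on
$$Y\cup Z\cup(Y+n-u).$$
Each edge of this path contains $Z$ as its $r-h$ elements with the largest values of $\min(x-1,n-x)$. It also contains exactly one of $y$ and $y+n-u$ for each $y\in Y$. So an edge determines $Z$ and $Y$, and the paths are edge-disjoint. Their number is a lower bound for $\tau_r(n,s)$.

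To count them, let $u_1=\min Z-1$ and $u_2=n-\max Z$. The generating function in $n$ for the number of paths is

$$
z\Big(\frac z{1-z}\Big)^{r-1-h}\sum_{u_1,u_2\ge0}\binom{\min(u_1,u_2)}h z^{u_1+u_2}
=\frac z{(1-z)^2}\Big(\frac z{1-z}\Big)^{r-1-h}\Big(\frac{z^2}{1-z^2}\Big)^h .
$$

On the other hand, the definition of $T_r$ gives

$$
\sum_nT_r(n,s)z^n=\frac z{(1-z)^2}\prod_{j=1}^{r-1}\frac{z^{a_j}}{1-z^{a_j}}.
$$

Exactly $h$ of the $a_j$ equal $2$ and the rest equal $1$, so the two series agree. Hence $\tau_r(n,s)\ge T_r(n,s)$, and Theorem 2(1) gives equality. ∎

## 5. What remains open

We have proved $\tau_r(n,s)=T_r(n,s)$ when $r\le3$ and when $s<2r$. For $r\ge4$ and $s\ge2r$, we have proved that $T_r(n,s)$ is the optimum among monotone labelings and is within a factor $r-1$ of the true optimum. We have not proved equality in that range, but we expect it to hold.

**Conjecture.** *For all $s\ge r\ge2$ and all $n$, we have $\tau_r(n,s)=T_r(n,s)$.*

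By Theorem 2(1), this is equivalent to the existence of an optimal labeling that is monotone. In the first open case, the conjecture predicts $\delta_4(8)=1/12$.

## References

[1] J. Balogh, F. C. Clemen and B. Lidický, *Hypergraph Turán problems in $\ell_2$-norm*, arXiv:2108.10406.

[2] J. P. Bright, K. G. Milans and J. Porter, *Turán numbers of ordered tight hyperpaths*, arXiv:2212.13719.

[3] D. de Caen, *Extension of a theorem of Moon and Moser on complete subgraphs*, Ars Combin. 16 (1983), 5–10.

[4] H. G. Landau, *On dominance relations and the structure of animal societies III: The condition for a score structure*, Bull. Math. Biophys. 15 (1953), 143–148.
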